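\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\tt{{\underline{t}}}
\def\bb{{\underline{b}}}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\NN{{\mathcal N}}
\def\ee{{\mathbf e}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{definition}{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{example}{\smallskip\noindent{\bf Example\/}.}{\smallskip\par}
\newenvironment{remark}{\smallskip\noindent{\bf Remark\/}.}{\smallskip\par}
\newenvironment{proof}{\noindent{\bf Proof\/}.}{{ $\Box$}\smallskip\par}

\title{Equivariant Poincar\'e series and complete invariants of plane
valuations\footnote{Math. Subject Class. 14B05, 13A18, 14R20, 32S55.
Keywords: finite group actions, Poincar\'e series, valuative tree,
equivariant topology.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

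\begin{document}
\maketitle

\begin{abstract}
Let a finite group act on the complex plane. We show that the equivariant
Poincar\'e series of any collection of curve and divisorial valuations,
completed by one binomial for each curve, is a complete invariant of its
oriented weak equivariant topology. The completion is needed: for every
non-trivial group, arbitrarily many curves with singular branches and different
Milnor numbers share one series, contrary to earlier statements. We give
conditions under which the series alone is complete. We also show that the
equivariant topology of a curve always determines the series up to complex
conjugation.
\end{abstract}

\section{Introduction}\label{sec1}

The Poincar\'e series of the valuations defined by the branches of a reducible
plane curve singularity is the Alexander polynomial of its link \cite{Duke}.
It is therefore a complete invariant of the topological type \cite{Ya}. The
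series of a collection of divisorial valuations also determines the
topological type, but this may fail when both kinds of valuations are
present~\cite{FAOM}.

For an action of a finite group $G$, Campillo, Delgado and Gusein-Zade first
studied these questions in \cite{Ark}, using an invariant with values in a
Grothendieck ring of $(G,r)$-sets. They showed that it usually determines the
equivariant topology. They left open whether, conversely, the equivariant
topology of a curve determines the invariant. In \cite{RMC} they introduced a
coarser invariant, the equivariant Poincar\'e series
$P^G\in\widetilde A(G)[[t_1,\dots,t_r]]$. By Theorem~1 of \cite{DM}, it
determines the weak $G$-topology of a collection of divisorial valuations.
Theorem~2 of \cite{DM} asserts the same for branches from different orbits, if
none of them is a smooth curve invariant under a non-scalar element. Theorem~2
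of \cite{MN} asserts that the reduction of $P^G$ to $\Z[[t_1,\dots,t_r]]$
determines the usual topological type of the union of the orbits. (We quote the
arXiv versions of these papers.)

Here we treat curve and divisorial valuations together, with no condition on
the action or on the isotropy groups. We multiply $P^G$ by one binomial for
each curve, and prove that two collections have the same completed series if
and only if they are weakly $G$-equivalent by a homeomorphism respecting the
orientations (Theorem~\ref{main}). For divisorial valuations nothing is added,
so Theorem~1 of \cite{DM} becomes an equivalence. The proof also answers the
question from \cite{Ark}: the topology determines the invariant up to complex
conjugation, and conjugation cannot be avoided (Corollary~\ref{conj}).

The series $P^G$ itself is not complete for any non-trivial group. It does not
even determine the Milnor number of a curve all of whose branches are singular
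(Theorem~\ref{counter}). So the two statements about curves quoted from
\cite{DM} and \cite{MN} do not hold as formulated. Theorem~\ref{alone} is a
corrected form of the first one, and covers many mixed collections too. Its
main hypothesis is the condition of \cite{DM}, imposed at every divisor where
two orbits of branches separate as well as at the first one. The last section
also describes all the curves with a given series. For mixed collections we do
not give such a description.

We now fix the setting. A {\em collection} $\NN=\{\nu_i\}_{i=1}^r$ consists of
valuations at the origin of a faithful two-dimensional complex representation
$V$ of $G$. We write $\{1,\dots,r\}=I_c\sqcup I_d$. For $i\in I_d$ the
valuation $\nu_i$ is divisorial, and for $j\in I_c$ it is defined by a branch
$C_j$. Each orbit of branches is listed only once; a repetition would merely
replace a variable by a product of variables. We put $GC=\bigcup_{g,j}gC_j$.
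Collections which are compared have the same $G$, $I_c$ and $I_d$, but may live
on different representations.

Represent a curve valuation by its branch, and a divisorial one by two
curvettes at different points of its divisor. As in \cite{DM}, $\NN$ and $\NN'$
are {\em weakly $G$-equivalent} if, for some choice of the curvettes, an
equivariant homeomorphism germ $\psi:(V,0)\to(V',0)$ takes the curve
representing each $\nu_i$ onto a shift of the curve representing $\nu_i'$. The
equivalence is {\em oriented} if $\psi$ preserves the complex orientations of
the plane and of all these branches.

\section{Equivariant Poincar\'e series}\label{sec2}

The ring $\widetilde A(G)$ of equipped $G$-sets has a $\Z$-basis
$[G/H]_\beta$, indexed by the conjugacy classes of pairs formed by a subgroup
$H$ and a character $\beta:H\to\C^*$. For $s\in\widetilde A(G)$ there is a
series $(1-t)^s=1-st+\dots$, and $(1-t)^{s+s'}=(1-t)^s(1-t)^{s'}$ \cite{RMC}.
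Hence a series with constant term $1$ is uniquely a product
$\prod_N(1-\tt^N)^{s_N}$. We call $N$ an {\em exponent} if $s_N\ne0$. The
non-zero multiples of basis elements which make up $s_N$ are the positive and
negative {\em terms} at $N$.

Let $B=\{f_B=0\}$ be a branch with multiplicity $b(B)$, tangent line $\ell$ and
isotropy group $G_B$. Take $f_B$ to be an eigenfunction of $G_B$, with
character $\beta$, and put
$$
[B]=[G/G_B]_\beta,\qquad \omega_i(B)=\sum_{g\in G}\nu_i(f_B\circ g),\qquad
\omega=(\omega_1,\dots,\omega_r).
$$
The initial form of $f_B$ shows that $\beta$ is the restriction of
$\beta_\ell^{\,b(B)}$, where $\beta_\ell$ is the character of $G_\ell$ on a
linear equation of $\ell$.

Take a $G$-resolution of $\NN$, that is, an equivariant embedded resolution of
$GC$ containing the divisors of all $\nu_i$, $i\in I_d$. Remove from the
exceptional divisor its double points and its points on the strict transform of
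$GC$. Divide the quotient of the rest by $G$ into connected strata $\Xi$ of
constant isotropy type. Let $L_\Xi$ be a $G_x$-invariant curvette at a point
$x$ over $\Xi$. By \cite[Theorem~1]{RMC},
\begin{equation}\label{AC}
P^G_\NN(\tt)=\prod_\Xi\bigl(1-\tt^{\omega(L_\Xi)}\bigr)^{-\chi(\Xi)[L_\Xi]}.
\end{equation}
This is all we use about $P^G$. It shows that the substitution $t_i=1$,
$i\in I_d$, gives the series of $\NN\setminus\{\nu_i\}$. For $j\in I_c$ and
$r\ge2$ it gives
\begin{equation}\label{torres}
P^G_\NN|_{t_j=1}=\Bigl(1-\prod_{i\ne j}t_i^{\omega_i(C_j)}\Bigr)^{[C_j]}
P^G_{\NN\setminus\{\nu_j\}}.
\end{equation}

\begin{definition}
The {\em completed series} has one more variable $T_j$ for each curve:
$$
\widehat P^G_\NN=P^G_\NN\cdot\prod_{j\in I_c}
\Bigl(1-T_j\prod_{i\in I_d}t_i^{\omega_i(C_j)}\Bigr)^{-[C_j]}.
$$
\end{definition}

The new factors correspond to the points of the strict transform, which were
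removed in (\ref{AC}). To know $\widehat P^G_\NN$ is to know $P^G_\NN$, the
classes $[C_j]$ and the numbers $\omega_i(C_j)$ with $i\in I_d$.

We shall rewrite (\ref{AC}) using the following standard facts about the
valuative tree \cite[Chapters 3 and 6]{FJ}. Its root $o$ is the divisor
$E_o=\P V$ of the first blow-up. Branches are ends of the tree. A divisorial
valuation $\mu$ is a point at which the directions are the points of its
divisor $E_\mu$. The skewness $\alpha$ increases continuously from $1$ to
$\infty$ along the segment from $o$ to a branch. If $b(\nu)$ is the value of
$\nu$ on the maximal ideal, then
$$
\nu(f_B)=b(\nu)\,b(B)\,\alpha(\nu\wedge B).
$$
Let $z\in E_\mu$ be a {\em free} point, that is, a smooth point of the
exceptional divisor. A branch through $z$ has multiplicity at least $b(\mu)$,
with equality exactly for curvettes. Let $u,w$ be coordinates at $z$ with
$E_\mu=\{u=0\}$, and let $B$ be the curvette $\{w=0\}$. The divisorial points
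$\lambda$ of $]\mu,B[$ are the monomial valuations with coprime positive values
$\lambda(u)=p$, $\lambda(w)=q$, and
\begin{equation}\label{pq}
b(\lambda)=p\,b(\mu),\qquad
\alpha(\lambda)=\alpha(\mu)+\frac{q}{p\,b(\mu)^2}.
\end{equation}
The function $w^p/u^q$ is a coordinate on $E_\lambda$. The point $\infty$ is
the direction of $\mu$, the point $0$ is the direction of $B$, and the points
of $\C^*$ are free.

Let $\Gamma^G$ be the union of the segments $[o,g\nu_i]$, and let
$\Gamma=\Gamma^G/G$. A point of $E_\mu$ is {\em occupied} if $\Gamma^G$ goes up
from $\mu$ in this direction. Let $z\in E_\mu$ be occupied and free. The group
$H=G_z$ preserves a line of $V$, so it is abelian. Choose an $H$-invariant
curvette $B$ at $z$ for which $S={]\mu,B]}\cap\Gamma^G$ is maximal. This is
possible because the end of such a set is a branch of $GC$ or a component of a
fixed $G$-resolution. We call $S$ a {\em strand} starting at $\mu$, and $B$ its
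{\em axis}. We take $u$ and $w$ to be eigenfunctions of $H$.

Make these choices equivariantly, first at the occupied points of $E_o$, then
at the occupied points of $\C^*\subset E_\lambda$ for $\lambda$ on the strands
already built, and so on. By maximality, a strand can start at $\lambda\ne o$
only if $\Gamma^G$ ramifies at $\lambda$ or $p>1$. In the second case the
multiplicity of the axis grows, and it is bounded by $\max b(\nu_i)$. So
$\Gamma^G\setminus\{o\}$ is divided into finitely many strands. (This is an
equivariant form of the usual resolution by toric modifications; see
\cite{GGP}.)

Let $m_\lambda$ be the least multiplicity of a branch above $\lambda$, and let
$H_\lambda$ be the isotropy group of $\lambda$. On the strand $S$ one has
$m_\lambda=b(\mu)$ and $H_\lambda=H$. Thus:
\begin{enumerate}
\item[$(*)$] A branch above $\lambda\in S$ has multiplicity at least
$m_\lambda$, and its isotropy group lies in $H_\lambda$. For the axis of $S$
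both are equalities.
\end{enumerate}

For a divisorial $\lambda\in S$, let $p_\lambda=p$ and let $K_\lambda$ be the
kernel of the action of $H$ on $E_\lambda$. Let $d_\lambda$ be the number of
$H$-orbits of occupied points in $\C^*$. Put $e_\lambda=1$ if $\lambda$ is the
end of $S$, and $e_\lambda=0$ otherwise. Put $X_\lambda=[B]$, and let
$Y_\lambda$ be the class of a $K_\lambda$-invariant curvette at a point of
$\C^*$. We call $\lambda$ a {\em node} if $(d_\lambda,e_\lambda)\ne(0,0)$.
Apart from $o$, all ramification points and all divisorial leaves of $\Gamma$
are nodes. If $p_\lambda=e_\lambda=1$ and $d_\lambda>0$, then $K_\lambda\ne H$
by maximality, so $X_\lambda\ne Y_\lambda$.

Put $A(\lambda)=\sum_g\alpha(\lambda\wedge g\lambda)$. Then $A(o)=|G|$. On the
strand $S$ one has $\lambda\wedge g\lambda=\mu\wedge g\mu$ for $g\notin H$,
and therefore
\begin{equation}\label{A}
A(\lambda)=A(\mu)+|H|\,(\alpha(\lambda)-\alpha(\mu)).
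\end{equation}
If $\nu_i$ is shifted so that $\kappa=\lambda\wedge\nu_i$ is as high as
possible, then $\lambda\wedge g\nu_i=\kappa\wedge g\kappa$ for all $g$. Hence
$$
a_i(\lambda):=\sum_g\alpha(\lambda\wedge g\nu_i)=A(\lambda\wedge\nu_i),
$$
where the last meet is taken in $\Gamma$. The map $a=(a_1,\dots,a_r)$ embeds
$\Gamma$ as an ordered set: if $a(\kappa)\le a(\lambda)$, an index $i$ with
$\nu_i\ge\kappa$ shows that $\kappa\le\lambda$. Also $A=\max_ia_i$. Put
$b_i=b(\nu_i)$, $\bb=(b_1,\dots,b_r)$ and
$M_i(\lambda)=b(\lambda)b_ia_i(\lambda)$.

Blow up the origin. Then, for each strand in turn, perform the toric
modification in $u,w$ given by a regular fan containing the rays $(p,q)$ of the
nodes and of the divisorial valuations $g\nu_i$ on it. The result is a
$G$-resolution. The part $\C^*$ of a component $E_\lambda$ gives a stratum with
Euler characteristic $-d_\lambda$. The axis of a strand ending at a node gives
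a one-point stratum. So (\ref{AC}) becomes
\begin{equation}\label{prod}
P^G_\NN=\bigl(1-\tt^{|G|\bb}\bigr)^{s_o}
\prod_{\text{nodes }\lambda\in\Gamma}
\bigl(1-\tt^{M(\lambda)}\bigr)^{d_\lambda Y_\lambda}
\bigl(1-\tt^{M(\lambda)/p_\lambda}\bigr)^{-e_\lambda X_\lambda}.
\end{equation}
Here $s_o=\sum[\ell]-\Pi_V$, the sum is over the orbits of occupied lines, and
$\Pi_V=\int_{\P V/G}[\ell]\,d\chi$.

The element $\Pi_V$ determines $V$. Indeed, the map
$[G/H]_\beta\mapsto{\rm Ind}_H^G\beta$ sends it to the character whose value at
$g$ is the integral of $\beta_\ell(g)$ over the fixed set $(\P V)^g$, and this
is the trace of $g$ on $V^*$. Since $\chi((\P V)^g)=2$, we also have:
\begin{enumerate}
\item[$(**)$] The virtual number of $g$-fixed points of $s_o$ is the number of
$g$-invariant occupied lines minus $2$.
\end{enumerate}

\section{Poincar\'e series and the tree of a collection}\label{sec3}

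Let $\tau$ be the meet of all the $\nu_i$ in $\Gamma$. Every point of $\Gamma$
is comparable with $\tau$. A node $\lambda$ is {\em low} if $\lambda\le\tau$,
and {\em high} otherwise. Let $\lambda_1<\lambda_2<\dots$ be the low nodes, and
let $\lambda_0=o$.

\begin{lemma}\label{nocancel}
The vector $M(\lambda)$ is proportional to $\bb$ exactly for the low nodes.
Different high nodes give non-proportional vectors. One has
$m_{\lambda_l}=b(\lambda_{l-1})$, and the factors of (\ref{prod}) coming from
the root and the low nodes have exponents equal to $\bb$ times
$$
|G|<b(\lambda_0)A(\lambda_1)\le b(\lambda_1)A(\lambda_1)
<b(\lambda_1)A(\lambda_2)\le b(\lambda_2)A(\lambda_2)<\dots
$$
In particular, no terms cancel in (\ref{prod}).
\end{lemma}

\begin{proof}
For a low node all the $a_i(\lambda)$ equal $A(\lambda)$. For a high node,
$\min_ia_i(\lambda)=A(\tau)<A(\lambda)$. So the ray of $M(\lambda)$ determines
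$a(\lambda)$, and hence $\lambda$. At a node below $\tau$ there is one orbit of
occupied points, so $d_\lambda=e_\lambda=1$. Thus $\lambda_l$ lies on a strand
starting at $\lambda_{l-1}$. The inequalities hold because $A$ increases.
Finally, if the two terms of one node have the same exponent, then
$X_\lambda\ne Y_\lambda$.
\end{proof}

The next proof uses the idea, taken from \cite{DM}, of removing a branch
attached to a maximal exponent.

\begin{lemma}\label{inter}
The series $P^G_\NN$ determines the numbers $\omega_i(C_j)=\omega_j(C_i)$ for
all $i\ne j$ in $I_c$.
\end{lemma}

\begin{proof}
We may assume that $I_d=\emptyset$, and we use induction on $r$. Every node now
has $d_\lambda>0$. There are no nodes exactly when no exponent has a coordinate
greater than $|G|$. In that case all the required numbers equal $|G|$.

Suppose that there are nodes. Put $Q(\lambda)=b(\lambda)^2A(\lambda)$, and let
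$Q^*$ be its maximum over the nodes. Let $\mu_j$ be the highest node below
$C_j$, or $o$ if there is none. Then $b_j\le b(\mu_j)$. If $\lambda$ is a node
or the root, then $\lambda\wedge C_j=\lambda\wedge\mu_j$, so
$$
M_j(\lambda)\le b(\lambda)b(\mu_j)A(\lambda\wedge\mu_j)
\le\sqrt{Q(\lambda)Q(\mu_j)}\le Q^*.
$$
The second inequality is strict unless $\lambda=\mu_j$. If $Q(\lambda)=Q^*$, a
strand starting at $\lambda$ has no nodes, since $Q$ would be larger there. It
therefore ends at a branch $C_k$ with $\mu_k=\lambda$, $b_k=b(\lambda)$,
$[C_k]=Y_\lambda$ and $M_k(\lambda)=Q^*$.

Thus $Q^*$ is the largest coordinate of an exponent. Choose an exponent $N$ and
an index $j$ with $N_j=Q^*$. Then $N=M(\lambda)$, where $\lambda=\mu_j$,
$Q(\lambda)=Q^*$ and $b_j=b(\lambda)$. Consequently $\omega_i(C_j)=N_i$ for
$i\ne j$. Take $k$ as above. Since $\mu_k=\mu_j$ and $b_k=b_j$, interchanging
the indices $j$ and $k$ changes neither the series nor the required numbers. So
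we may assume that $k=j$. Then $[C_j]$ is the basis element in the positive
term at $N$, and (\ref{torres}) gives the series of the remaining branches.
\end{proof}

\begin{definition}
The {\em diagram} of $\NN$ is the tree $\Gamma$ with its points $\nu_i$, the
functions $A$ and $m$, the vector $\bb$, the element $s_o$, and the nodes
labelled by $b(\lambda)$, $d_\lambda Y_\lambda$ and $e_\lambda X_\lambda$.
\end{definition}

The diagram does not record the division into strands or the groups
$H_\lambda$. It determines $P^G_\NN$ by (\ref{prod}).

\begin{lemma}\label{diagram}
The series $P^G_\NN$ and the vectors $\omega(C_j)$, $j\in I_c$, determine the
diagram.
\end{lemma}

\begin{proof}
Call the exponents and the vectors $\omega(C_j)$ {\em test vectors}. (The
$j$-th coordinate of $\omega(C_j)$ is $\infty$.) Each test vector is
$\omega(B)$ for some branch $B$. By Lemma~\ref{nocancel}, the axis of every
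strand gives a test vector.

{\em Step 1: the vector $\bb$.} We claim that $|G|b_i$ is the least $i$-th
coordinate of a test vector. It is a lower bound because $\alpha\ge1$. If
$s_o\ne0$, it is attained at the root. If $s_o=0$, then by $(**)$ there are two
occupied lines and both are $G$-invariant. The axis $B$ of one of the two
strands starting at $o$ then satisfies $B\wedge g\nu_i=o$ for all $g$, so
$\omega_i(B)=|G|b_i$. This gives $\bb$, and hence $s_o$.

{\em Step 2: the low nodes.} Consider the exponents on the ray of $\bb$ beyond
$|G|\bb$. Let $k\ge0$ be the number of negative terms there. The low nodes with
$e_\lambda=1$ are $\lambda_1,\dots,\lambda_k$. By Lemma~\ref{nocancel}, the
$l$-th negative term and the $l$-th positive term give successively
$A(\lambda_l)$, $b(\lambda_l)$ and the other labels, for $l\le k$. The only
exception arises when $\lambda_k$ is a leaf. This happens exactly when all test
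vectors are on the ray of $\bb$. Then all the $\nu_i$ equal $\lambda_k$ in
$\Gamma$, so $b(\lambda_k)=b_1$ and we are done.

Otherwise
$$
b(\lambda_k)A(\tau)=\min N_i/b_i ,
$$
the minimum being over all $i$ and all test vectors $N$ outside the ray of
$\bb$. Indeed, such a vector is $\omega(B)$ for a branch $B\ge\tau$ passing
through a free point of $E_{\lambda_k}$, and
$\min_iN_i/b_i=b(B)A(\tau)\ge b(\lambda_k)A(\tau)$. Equality holds for the axis
of a strand starting at $\lambda_k$, and this strand ends at a high node or at
a curve. So $A(\tau)$ is known. A $(k+1)$-st positive term on the ray, if
present, belongs to the node $\tau$ and gives its labels.

{\em Step 3: the rest of the tree.} Each other ray of exponents belongs to one
high node $\lambda$. It gives $a(\lambda)$, because
$\min_ia_i(\lambda)=A(\tau)$. Also $a_i(C_j)=\omega_i(C_j)/b_ib_j$. So $a$ is
known at all the leaves. Since
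$a_i(\kappa)=\min(a_i(\lambda),A(\kappa))$ for $\kappa\le\lambda$, we obtain
$a(\Gamma)$, that is, $\Gamma$ and $A$. The point $\nu_i$ is the lowest one at
which $a_i$ is maximal.

The positive term of a high node gives $d_\lambda Y_\lambda$ and $b(\lambda)$.
If there is none, $\lambda$ is a leaf $\nu_i$ and $b(\lambda)=b_i$. The
negative term, if present, gives $X_\lambda$ and $m_\lambda$. So $m$ is known
at the ends of all the strands. By $(*)$, $m_\kappa$ is the least of its values
at the ends $\ge\kappa$.
\end{proof}

\section{Topology of plane valuations}\label{sec4}

\begin{theorem}\label{main}
Two collections $\NN$ and $\NN'$ of curve and divisorial valuations are related
by an oriented weak $G$-equivalence if and only if
$\widehat P^G_\NN=\widehat P^G_{\NN'}$. In this case the representations $V$
and $V'$ are isomorphic.
\end{theorem}

We need one lemma for each implication. The construction of the homeomorphism
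in the first one follows \cite[Theorem~1]{Ark}.

\begin{lemma}\label{build}
Suppose that $\NN$ and $\NN'$ have the same diagram, that
$|H_\lambda|=|H'_\lambda|$ on $\Gamma\setminus\{o\}$, and that
$[\ell]=[\ell']$ for corresponding directions at $o$. Then $V\cong V'$ and
there is an oriented weak $G$-equivalence between $\NN$ and $\NN'$.
\end{lemma}

\begin{proof}
We have $\Pi_V=\Pi_{V'}$, so we can identify $V$ with $V'$. By $(*)$, the
possible strands at a free point are the maximal paths in that direction on
which $m$ and $|H|$ are constant. So the strands of $\NN'$ can be chosen to
correspond to those of $\NN$. By (\ref{pq}) and (\ref{A}), corresponding
divisorial points have the same $(p,q)$.

We shall correct diffeomorphisms as follows. At a free point $z$, take a
$G_z$-invariant holomorphic vector field $\varphi(u)\partial_w$ with
$\varphi(0)$ small. Multiply it by an invariant cut-off function, spread it
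over the orbit of $z$, and take the time-one flow. This equivariant
diffeomorphism preserves the orientation and the exceptional divisor, and is
holomorphic near $z$. With $\varphi(0)=0$, such maps take any invariant
curvette at $z$ to any other. If $G_z$ acts trivially on the component through
$z$, constant functions $\varphi$ move $z$ to any nearby point. The tuples of
such points of a component which lie in different orbits form a connected
space. So any such tuple can be carried to any other.

Start with the identity of the blow-up of $V$. If $G_\ell$ is not scalar, its
two invariant lines have different characters, so $[\ell]=[\ell']$ means that
$\ell$ and $\ell'$ are in one orbit. The occupied lines with scalar isotropy
can be moved to their partners.

Suppose that the diffeomorphism is holomorphic near the initial point $z$ of a
strand and takes it to the initial point of the corresponding strand. Correct
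it so that it matches the axes. It then lifts to the toric modifications given
by the same fan, holomorphically near the new components. On each of them, move
the $d_\lambda$ occupied orbits in $\C^*$ to their partners, and continue. For
$i\in I_d$, match in the same way two more generic points of the divisor of
$\nu_i$ and invariant curvettes at them. The final diffeomorphism of the
resolutions blows down to an oriented equivalence.
\end{proof}

The second lemma recovers the representation from Lefschetz numbers of the
monodromy twisted by the group; compare the equivariant zeta functions
of~\cite{GLM}.

\begin{lemma}\label{converse}
Let an equivariant homeomorphism germ $\psi:(V,0)\to(V',0)$ take a non-empty
invariant curve $D$ onto a curve $D'$, preserving the orientations of the plane
and of the branches. Then $V\cong V'$. The bijection of the branches extends to
an equivariant isomorphism of the rooted trees spanned by them, which preserves
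$\alpha$, $m$, $b$ and the characters $\beta_\ell$ of the directions at $o$.
\end{lemma}

\begin{proof}
By the classical theorem of Burau and Zariski (see \cite{Wall,Par}), $\psi$
preserves the characteristic exponents and the intersection numbers of the
branches. These determine the tree with $\alpha$, $m$ and $b$. The resulting
isomorphism is equivariant, because it is so on the ends.

Fix $g\in G$ and a branch $B$ of $D$ with tangent $\ell$. It remains to show
that $g$ has the same eigenvalues on $V$ and $V'$ and, if $g\ell=\ell$, the
same eigenvalue on $\ell$ and $\ell'$. We may assume that $G=\langle g\rangle$
and that $D$ is the orbit of $B$. Write $\ee(\xi)=\exp(2\pi\sqrt{-1}\,\xi)$.

Take reduced equations $f,f'$ of $D,D'$ with $f\circ g=cf$ and
$f'\circ g=c'f'$. Let $U$ be a small invariant ball. Both $f$ and
$f'\circ\psi$ have degree one on the meridians, which generate
$H_1(U\setminus D)$. So $f'\circ\psi=\ee(\eta)f$ for a continuous function
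$\eta$ on $U\setminus D$. The difference $\eta\circ g-\eta$ is constant, and it
is zero because $g$ has finite order. Thus $c=c'$.

The space $\widetilde U=\{(z,\xi)\in U\times\C: f(z)=\ee(\xi)\}$ is homotopy
equivalent to the Milnor fibre. For $\sigma$ in $\Sigma=\ee^{-1}(c)$, let
$\Lambda(\sigma)$ be the Lefschetz number of the map
$(z,\xi)\mapsto(gz,\xi+\sigma)$. The map
$(z,\xi)\mapsto(\psi(z),\xi+\eta(z))$ commutes with these maps. It induces an
isomorphism in homology, since small balls in $V'$ and the images of small
balls in $V$ are cofinal. Hence $\Lambda=\Lambda'$.

We compute $\Lambda$ on a resolution by the method of A'Campo \cite{AC}. The
cohomology of $\widetilde U$ is that of the exceptional divisor with
coefficients in the nearby cycles. An invariant triangulation shows that
$\Lambda(\sigma)$ is the integral, with respect to the Euler characteristic, of
the local Lefschetz numbers over the fixed points of $g$. At a double point of
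the total transform, $g$ preserves both components. The local space is then
homotopically a union of circles, each preserved circle is mapped with degree
one, and the local number is $0$. At any other fixed point one has $f=u^N$ and
$u\circ g=\theta u$. The local space has $N$ contractible components, and the
local number is
$$
\phi_L(\sigma)=\begin{cases}N&\text{if }\ee(\sigma/N)=\theta,\\
0&\text{otherwise.}\end{cases}
$$
Here $L$ is an invariant curvette at the point, $N=(L\cdot D)$, and
$\theta=\theta_L$ is the derivative of $g$ on the normalization of $L$. Since
$\theta^N=c$, the support of $\phi_L$ is a coset of $N\Z$ contained in
$\Sigma$.

Suppose that $g\ell\ne\ell$. The only fixed points are the two eigenlines
$L_0,L_1$ of $g$, so $\Lambda=\phi_{L_0}+\phi_{L_1}$. For both of them $N$ is
the multiplicity of $D$. Thus $\Lambda$ determines the unordered pair of
eigenvalues $\theta_{L_0},\theta_{L_1}$.

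Suppose that $g\ell=\ell$, and let $L_0\ne\ell$ be an eigenline. Let
$B_1,\dots,B_k$ be the axes of the successive $g$-invariant strands of the
collection $\{B\}$. The number $k$ and all the intersection numbers below are
given by the tree, so they are the same for $D'$. We first show that
$\theta_{B_k}$ is the same too.

If $gB=B$, then $B_k=B$. The number $\theta_B$ is given by the angle of a
rotation of an oriented disc, which $\psi$ preserves. If $gB\ne B$, then $g$
acts trivially on the divisors at the ends of the first $k-1$ strands, and
non-trivially on the divisor at the end of the $k$-th. Let $R_l$ be a generic
invariant curvette at the end of the $l$-th strand. Then
$$
\Lambda=\phi_{L_0}+\sum_{l\le k}\phi_{B_l}-\sum_{l<k}\phi_{R_l}.
$$
By the inequalities of Lemma~\ref{nocancel}, $N_*=(B_k\cdot D)$ is greater than
the number $N$ of every other summand. The mean value over $\Sigma$ of
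$\phi_L(\sigma)\ee(\sigma/N_*)$ is $0$ if $N<N_*$, and is $\theta_L$ if
$N=N_*$. So $\Lambda$ determines $\theta_{B_k}$.

If $k>1$, take eigenfunctions $x,y$ defining $L_0$ and $B_1$. They are
coordinates. Restricting them to $B_k$, we see that the eigenvalue on $\ell$ is
$\theta_{B_k}^{(L_0\cdot B_k)}$ and the other eigenvalue is
$\theta_{B_k}^{(B_1\cdot B_k)}$. If $k=1$, the eigenvalue on $\ell$ is
$\theta_{B_1}$. The other one is $c$ if $gB=B$, and otherwise it is given by
$\phi_{L_0}=\Lambda-\phi_{B_1}$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.}
Suppose that the completed series agree. By Lemmas~\ref{inter}
and~\ref{diagram} the diagrams agree. The class of the axis is known at the end
of each strand, since it is $X_\lambda$ or $[C_j]$. By $(*)$, $|H_\kappa|$ is
the largest order of an isotropy group in these classes, over the ends
$\ge\kappa$. Likewise $[\ell]$ is the class at any end in the direction $\ell$
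which has $m=1$ and the largest isotropy group. So Lemma~\ref{build} applies.

Conversely, apply Lemma~\ref{converse} to the union of the shifts of the
representing curves. A divisorial $\nu_i$ is the meet of its two curvettes. So
we obtain $V\cong V'$ and an equivariant isomorphism of the trees $\Gamma^G$
which takes each $\nu_i$ to a shift of $\nu_i'$ and preserves $\alpha$, $m$,
$b$ and $\beta_\ell$. It takes a division into strands to a division into
strands. If $d_\lambda>0$, then $K_\lambda$ is the isotropy group of a strand
starting at $\lambda$. Hence all the ingredients of (\ref{prod}) are preserved,
and so are $[C_j]$ and $\omega(C_j)$. $\Box$
\smallskip

Complex conjugation of characters acts on $\widetilde A(G)$. It takes the
series of a collection to the series of the conjugate collection on
$\overline V$.

\begin{corollary}\label{conj}
{\rm 1)} Suppose that $GC$ has a singularity other than an ordinary double
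point, or that some divisorial $\nu_i$ differs from $o$. Then $\NN'$ is weakly
$G$-equivalent to $\NN$ if and only if $\widehat P^G_{\NN'}$ equals
$\widehat P^G_\NN$ or its conjugate.

{\rm 2)} Any two weakly $G$-equivalent collections of curves have equal or
conjugate series $P^G$. If $\psi(C_j)=C_j'$ for all $j$, the same holds for the
invariant studied in \cite{Ark}.
\end{corollary}

\begin{proof}
1) The union $D$ of the shifts of the representing curves is neither smooth nor
an ordinary double point. Let $\eps$ and $\eps_B$ be the degrees of $\psi$ on
the plane and on a branch $B$ of $D$. Linking numbers are positive, so
$\eps\,\eps_{B_1}\eps_{B_2}=1$ for $B_1\ne B_2$. It suffices to prove that
$\eps=1$. Then all the $\eps_B$ are equal, so $\psi$ is oriented as a map to
$V'$ or to $\overline{V'}$, and Theorem~\ref{main} applies.

If $D$ has at least three branches, multiply the relations for the three pairs
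in a triple. If $D$ has a singular branch, $\psi$ induces an isomorphism of
knot groups respecting meridians and longitudes up to sign. For $\eps=-1$,
Waldhausen's theorem \cite{Wa} would make the two knots mirror images. This is
impossible, because non-trivial algebraic knots are closed positive braids, and
so have non-zero signatures of the same sign \cite{Ru}. In the remaining case
$D$ consists of two smooth branches with contact $k\ge2$. The centre of the
link group is generated by a Seifert fibre, whose homology class is $k$ times
the sum of the meridians. So $\eps_{B_1}=\eps_{B_2}$, and $\eps=1$.

2) If $\eps=1$, Lemma~\ref{converse} applies after a possible conjugation. It
gives the representation, the $G$-resolution graph, and the points of $E_o$
with non-scalar isotropy at which the parts of the graph are attached. These
data determine $P^G$, and by \cite[Statement~1]{Ark} the invariant of
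\cite{Ark}. If $G$ interchanges the branches of an ordinary double point, their
degrees are equal, and again $\eps=1$. If it preserves both branches, the two
invariants equal $1$. If $GC$ is smooth, they depend only on the character by
which $G$ rotates $GC$, and $\psi$ preserves or conjugates this character.
\end{proof}

Conjugation is needed even for a fixed action. Let $G$ be generated by
$(x,y)\mapsto(\zeta x,\bar\zeta y)$, where $\zeta$ is a non-real root of unity.
The equivariant map $(x,y)\mapsto(\bar y,\bar x)$ interchanges the coordinate
axes, and their series are different.

We now turn to the series $P^G$ without the completion.

\begin{definition}
A branch $C_j$ is {\em special} in the following two cases.
\begin{enumerate}
\item[(a)] It is a curvette of a divisor $E_\lambda$ on which its isotropy
group acts non-trivially, where $\lambda=o$ or $\lambda=C_j\wedge gC_k$ with
$k\ne j$.
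\item[(b)] It is smooth and $G$-invariant, and $GC$ has at most two tangent
lines.
\end{enumerate}
\end{definition}

The branches excluded in \cite{DM} are those of type (a) with $\lambda=o$.

\begin{theorem}\label{alone}
Let $\NN$ have no special branch. If it contains valuations of both kinds,
assume also that $|I_c|\ge2$ and that no divisorial $\nu_i$ lies on a segment
$[o,gC_j]$. Then an arbitrary collection $\NN'$ is related to $\NN$ by an
oriented weak $G$-equivalence if and only if $P^G_{\NN'}=P^G_\NN$.
\end{theorem}

\begin{proof}
Theorem~\ref{main} gives the ``only if'' part and the case $I_c=\emptyset$.
Suppose that the series agree, and first let $I_d=\emptyset$. By
Lemmas~\ref{inter} and~\ref{diagram} the diagrams agree. We check the other
hypotheses of Lemma~\ref{build}.

{\em The root.} By $(**)$, both collections have the same number
$\delta=\sum[G:G_\ell]$ of occupied lines. So it is enough to show, for each
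direction, that $|G_{\ell'}|\ge|G_\ell|$ and that equality implies
$[\ell']=[\ell]$. If the strand at $\ell$ ends at a node $\kappa$, then
$m_\kappa=1$ and $X_\kappa=[\ell]$. So some smooth branch tangent to $\ell'$
has the class $[\ell]$, which proves the claim for $\ell$.

Otherwise the axis is a smooth branch of $GC$. By (a), $G_\ell$ is the subgroup
$Z$ of elements which are scalar on $V$. If $\delta\ge3$, then by $(**)$ each
element of $Z$ fixes at least three lines of $V'$, and so is scalar on $V'$.
The restriction of $s_o$ to $Z$ is $\delta-2$ times a point equipped with the
scalar character. Hence $Z$ acts on $V$ and $V'$ by the same scalars, and the
claim follows. If $\delta\le2$, then $G\ne Z$ by (b). So $[G:Z]=2$, the group
$G$ is abelian, and the occupied lines form one orbit. Now $\Pi_V$ and
$\Pi_{V'}$ are sums of one-point sets, and
$[\ell]-\Pi_V=[\ell']-\Pi_{V'}$ gives $[\ell]=[\ell']$.

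{\em The nodes.} We go up the tree. Let $\lambda$ be a node with
$|H_\lambda|=|H'_\lambda|$. The label $Y_\lambda$ gives
$|K_\lambda|=|K'_\lambda|$. Just above $\lambda$, the isotropy group is
$H_\lambda$ in the direction in which the strand continues, and $K_\lambda$ in
the other directions. There is nothing to prove if $e_\lambda=1$ or
$K_\lambda=H_\lambda$. If $p_\lambda>1$, the strand continues in the only
direction in which $m$ does not jump.

In the remaining case the axis is a curvette of $E_\lambda$, its isotropy group
acts non-trivially on $E_\lambda$, and $\Gamma$ ramifies at $\lambda$. By (a),
the axis is not a branch of $GC$. So the strand of $\NN$ ends at a node
$\kappa$. The label $X_\kappa$ shows that
$|H'_\kappa|=|H_\lambda|>|K'_\lambda|$. Hence the strand of $\NN'$ also leaves
$\lambda$ in the direction of $\kappa$. This completes the case of curves.

{\em Mixed collections.} By the case just proved, the subcollections of curves
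are equivalent. So $[C_j]=[C_j']$, and neither collection has a branch of type
(b). By Theorem~\ref{main}, it remains to compare the numbers $\omega_i(C_j)$
for $i\in I_d$.

Step~1 of Lemma~\ref{diagram} now needs only the exponents. Indeed, if $s_o=0$,
the two axes used there are not in $GC$, since they would be of type (b). So
$\bb=\bb'$, and the vectors $a(\lambda)/A(\tau)$ of the high nodes agree. Take
$j\ne k$ in $I_c$. The point $C_j\wedge C_k$ of $\Gamma$ is $\tau$ or a high
node. So $A(C_j\wedge C_k)/A(\tau)$ is the largest of $1$ and the numbers
$\min(a_j(\lambda),a_k(\lambda))/A(\tau)$. Lemma~\ref{inter} gives
$A(C_j\wedge C_k)=\omega_k(C_j)/b_jb_k$. Hence $A(\tau)$ and the vectors
$a(\lambda)$ agree for the two collections.

Let $i\in I_d$ and $j\in I_c$, and take a leaf $\lambda\ge\nu_i$ in the tree of
$\NN$. By hypothesis it is a high node and $a_i(\lambda)>a_j(\lambda)$. In
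either tree this inequality implies $\nu_i\wedge C_j=\lambda\wedge C_j$. So
$\omega_i(C_j)=b_ib_ja_j(\lambda)$ for both collections.
\end{proof}

\begin{remark}
Condition (b) cannot be omitted. For two lines and a scalar action of $\Z_5$
one has $P^G=1$, whatever the angle of rotation. The condition on the
divisorial valuations cannot be omitted either. For the trivial group, the
lines $y=0$, $x=0$, $y=x$ and the monomial valuation with weights $(1,q)$ give
the series $1-t_1t_2t_3t_4$ for every $q$. The next section concerns
condition~(a).
\end{remark}

\section{Curves with equal Poincar\'e series}\label{sec5}

\begin{example}
Let $G=\Z_2$ act by $(x,y)\mapsto(x,-y)$. Consider the cusps
$(y-\varphi(x))^2=x^3$, on which $G$ acts by $\varphi\mapsto-\varphi$. Define
two collections of three cusps by
$$
\NN:\ \varphi=0,\ x^3,\ x^2;\qquad\qquad
\NN':\ \varphi=x^2,\ x^2+x^4,\ 0.
$$
If $\varphi_1-\varphi_2$ has order $c\ge2$, the two cusps have intersection
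number $3+2c$. Both trees have three nodes, with $A=3$, $7/2$ and $9/2$. Put
$t=t_1t_2t_3$. For both collections (\ref{prod}) gives
$$
P^G=(1-t^4)^{-1}(1-t^6)^{-[G/G]_{\rm sign}}(1-t^{12})(1-t^{14})^{[G/1]}
(1-t_1^{18}t_2^{18}t_3^{14})^{[G/1]}.
$$
The curves $GC$ and $GC'$ consist of five cusps each. In $GC$ three pairs have
intersection number $9$, and in $GC'$ two pairs have intersection number $11$.
All other pairs have intersection number $7$. The Milnor numbers are $158$
and~$162$.
\end{example}

The induction in \cite{DM} uses the isotropy group of the branch which is being
removed. The example shows that the series does not determine these groups. A
single special branch causes the same failure for every action.

\begin{theorem}\label{counter}
Let $G\ne1$, let $V$ be any faithful two-dimensional representation, and let
$n\ge2$. There are $n$ collections of curves on $V$ with the same series $P^G$
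for which the curves $GC$ have pairwise different Milnor numbers. In each
collection all the branches are singular and lie in different orbits, and only
one has non-trivial isotropy.
\end{theorem}

\begin{proof}
Write an element $g\ne1$ as $(x,y)\mapsto(\zeta^px,\zeta^qy)$, where $\zeta$ is
a root of unity of the same order as $g$. The numbers $p$, $q$ and this order
have no common divisor, so we can choose $p$ and $q$ coprime with $1<p<q$. Let
$\mu$ be the monomial valuation with $\mu(x)=p$ and $\mu(y)=q$. Let
$z\in E_\mu$ be the point $y^p/x^q=1$. The group $H=G_z$ contains $g$ and acts
trivially on $E_\mu$. So there are coordinates $u,w$ at $z$, with
$E_\mu=\{u=0\}$, such that $H$ fixes $w$ and acts on $u$ by the $h$-th roots of
unity, where $h=|H|\ge2$.

For $1\le l\le n$, let $\NN_l$ consist of $n$ pairs of curvettes at $z$. The
$k$-th pair is
$$
\begin{array}{lll}
w=ku,\quad & w=ku+u^{1+h^2k}\quad &\text{if }k\ne l,\\[2pt]
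w=0, & w=u^{1+hl} &\text{if }k=l.
\end{array}
$$
These branches have multiplicity $p$ and lie in different orbits. Only
$\{w=0\}$ has non-trivial isotropy.

The nodes are $\mu$, the point $\kappa_0$ where the pairs separate, and the
points $\kappa_k$ where the two branches of the $k$-th pair separate. The data
at $o$, $\mu$ and $\kappa_0$ do not depend on $l$. At $\kappa_k$ one has $b=p$,
$d=1$, $e=0$ and $Y=[G/1]$. If $k\ne l$, then $\alpha$ grows by $h^2k/p^2$
between $\kappa_0$ and $\kappa_k$, and the isotropy group is trivial. If $k=l$,
it grows by $hk/p^2$, and the isotropy group has order $h$. In both cases
(\ref{A}) gives $A(\kappa_k)=A(\kappa_0)+h^2k/p^2$. So by (\ref{prod}) the
series does not depend on $l$.

The number of branches of $GC$ and their topological types do not depend on
$l$. Neither do the intersection numbers of branches passing through different
points of $Gz$. Two branches through $z$ have intersection number $pq+1$, with
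the following exceptions. For each $k\ne l$ there are $h$ pairs for which it is
larger by $h^2k$, and there are $h(h+1)/2$ pairs for which it is larger by
$hl$. So the sum of all the intersection numbers is a constant minus
$[G:H]\,h^2(h-1)l/2$. The Milnor number is therefore a constant minus
$|G|\,h(h-1)\,l$.
\end{proof}

\begin{remark}
One can list all the collections of curves with a given series. By
Lemmas~\ref{inter} and~\ref{diagram} and by (\ref{prod}), two such collections
have the same series if and only if they have the same diagram. Given the
diagram, choose $V$ and, for the directions at $o$, lines from different orbits
with $\sum[\ell]-\Pi_V=s_o$. Choose also one upward direction at each node with
$e_\lambda=0$. This divides $\Gamma\setminus\{o\}$ into paths, which one tries
to realize as strands, going up from the root. A path starting at $\mu$ can be
realized exactly when $m=b(\mu)$ on it and the following holds at each of its
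nodes. The number $q$ found from (\ref{pq}) and (\ref{A}) is an integer prime
to $p=b(\lambda)/b(\mu)$, and the divisor with weights $(p,q)$ has the
prescribed $Y_\lambda$ and $e_\lambda X_\lambda$. Every collection arises from
such a choice. By Lemma~\ref{build}, its oriented type depends only on the
classes $[\ell]$ and the chosen directions, so the list is finite.
\end{remark}

\end{document}
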